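\documentclass{amsart}
\title{An elementary bound for the number of solutions to quartic Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Akhtari's bounds $6$, $14$ and $26$ for the number of solutions to quartic Thue equations of large discriminant, and obtain $3$, $13$ and $23$ in their place. The main tool is the integral of a power of a quartic polynomial between two of its roots. We use neither linear forms in logarithms nor any other theorem of Diophantine approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(x,y)\in\mathbb{Z}[x,y]$ be an irreducible binary quartic form of discriminant $D$. Its signature is $(r,s)$ if $F(x,1)$ has $r$ real roots and $s$ pairs of non-real roots. Our subject is the number of integral solutions of
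\begin{equation}\label{thue}
|F(x,y)|=1,
\end{equation}
where a solution is always identified with its negative. Akhtari \cite[Theorem 1.1]{Akh} bounded this number in terms of the signature when the discriminant exceeds an effectively computable constant. Her theorem is contained in the following one.

\begin{thm}\label{main}
Let $F$ be an irreducible integral binary quartic form of signature $(r,s)$ with $|D|\geq 2^{120}$. Then equation \eqref{thue} has at most $5r+3$ solutions.

\medskip

\begin{center}
\begin{tabular}{l @{\qquad} l @{\qquad} l}
\hline
Signature of $F$ & $5r+3$ & Bound in \cite{Akh}\\
\hline
$(0,2)$ & $3$ & $6$\\
$(2,1)$ & $13$ & $14$\\
$(4,0)$ & $23$ & $26$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The proof in \cite{Akh} refines that of Akhtari and Okazaki \cite{AO}. It counts small solutions by the method of Bombieri and Schmidt \cite{BS} and Stewart \cite{Ste}. For large solutions it combines a logarithmic curve, a reduced basis of the unit lattice, lower bounds for heights, an exponential gap principle and Matveev's theorem on linear forms in logarithms.

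Smaller bounds than ours are known when there are real roots. Okazaki \cite{Oka} announced the bound $12$ for signature $(4,0)$ and large $D$. G.~V.~Chudnovsky \cite{Chu} derived $9$ and $12$ for signatures $(2,1)$ and $(4,0)$ and large $|D|$ from the $abc$ inequality for number fields of bounded degree. Completing work of Nagell, he also proved unconditionally the bound $3$ for signature $(0,2)$ and $|D|>144$. D.~V. and G.~V.~Chudnovsky \cite{CC} obtain the sharp bounds $4$ and $6$ for signatures $(2,1)$ and $(4,0)$, when $\log|D|\geq 3500$ and $\log|D|\geq 21000$ respectively, from a spectral height inequality due to OpenAI. Thus, for forms with real roots, each of \cite{Akh,AO,Chu,CC} rests on a deep external inequality. Our purpose is to show that Akhtari's theorem needs no such input. The proof below uses the triangle inequality, Lagrange interpolation and Chebyshev's estimate for $\operatorname{lcm}(1,\dots,m)$, whose proof we recall. It treats the three signatures together.

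Several of the ideas are classical. Moving each solution in turn to $(1,0)$ is a device of \cite{BS,Ste}. The division into small solutions and large solutions related to a root follows \cite{Akh}, and Lemma \ref{gap} is an invariant form of the usual gap principle. The use of one very good approximation to exclude all much later ones is Thue's \cite{Thu}; see Bombieri \cite{Bom} and Dill \cite{Dil} for effective versions, which apply to polynomials with one large root. Writing the auxiliary quantities as explicit integrals comes from the hypergeometric method of Thue and Siegel, which Beukers and Schlickewei \cite{BeS} used to count solutions of unit equations. What shortens the proof here is the particular construction in Lemma \ref{aux}. It applies to every quartic and produces a rational number whose non-vanishing follows from a count of degrees.

\section{Preliminaries}

Fix a factorization $F=L_1L_2L_3L_4$ into complex linear forms. Exactly $r$ of the $L_i$ are proportional to real forms, and we call these factors \emph{real}. The numbering of the factors is arbitrary, and we will change it when convenient.

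A solution $P\in\mathbb{Z}^2$ of \eqref{thue} is a primitive vector, so we may choose $P^*\in\mathbb{Z}^2$ with $\det(P,P^*)=1$. Put
\[
f_P(t)=\frac{F(tP+P^*)}{F(P)}=\prod_{i=1}^4(t-\alpha_i),\qquad
\alpha_i=-\frac{L_i(P^*)}{L_i(P)}.
\]
This is a monic polynomial in $\mathbb{Z}[t]$ of discriminant $D$, and $\alpha_i$ is real exactly when $L_i$ is real. For $i\neq j$ define
\begin{equation}\label{dij}
d_{ij}(P)=|\alpha_i-\alpha_j|=\frac{|\det(L_i,L_j)|}{|L_i(P)L_j(P)|},
\qquad R(P)=\max_{i\neq j}d_{ij}(P).
\end{equation}
The diameter $R(P)$ will be our measure of the size of $P$.

Let $Q=xP+yP^*$ be a different solution, so that $x,y\in\mathbb{Z}$ and $y\neq0$. Put
\[
\varepsilon_i=\frac{L_i(Q)}{L_i(P)}=x-\alpha_iy .
\]
From \eqref{thue}, \eqref{dij} and $|\varepsilon_i-\varepsilon_j|=|y|\,d_{ij}(P)$ we get
\begin{equation}\label{eps}
|\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4|=1,\qquad
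|\varepsilon_i\varepsilon_j|=\frac{d_{ij}(P)}{d_{ij}(Q)},\qquad
d_{ij}(P)\leq|\varepsilon_i|+|\varepsilon_j|.
\end{equation}
In particular the three numbers
\begin{equation}\label{three}
d_{12}d_{34},\qquad d_{13}d_{24},\qquad d_{14}d_{23}
\end{equation}
are the same for all solutions. Let $S$ be the largest of them. Their product is $|D|^{1/2}$, and we assume throughout that $|D|\geq2^{120}$. Hence
\begin{equation}\label{S}
S\geq|D|^{1/6}\geq2^{20}.
\end{equation}
The two largest numbers in \eqref{three} are both at least $S/2$, because
\[
(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)-(\alpha_1-\alpha_3)(\alpha_2-\alpha_4)+(\alpha_1-\alpha_4)(\alpha_2-\alpha_3)=0 .
\]

We will also need a standard estimate of Chebyshev's type.

\begin{lemma}\label{lcm}
The least common multiple $\ell_m$ of $1,\dots,m$ is at most $4^m$.
\end{lemma}
\begin{proof}
Let $m\geq2$ and $h=\lceil m/2\rceil$. If a prime power $p^a$ lies in $(h,m]$, then $p^{a-1}\leq h$, and $p$ divides $\binom mh$ by Legendre's formula. So $\ell_m$ divides $\ell_h\binom mh$. As $\binom mh\leq4^{m-h}$, the lemma follows by induction.
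\end{proof}

\section{Summary of the Proof}

We call a solution $P$ \emph{small} if $R(P)<4\sqrt S$, and \emph{large} otherwise. For a large solution, three roots of $f_P$ lie close together and the fourth is far from them.

\begin{lemma}\label{shape}
Let $P$ be a large solution and $R=R(P)$. There is a unique index $i$ such that, for all distinct $j,k\neq i$,
\begin{equation}\label{cluster}
\frac{2R}{3}\leq d_{ij}(P)\leq R,\qquad d_{jk}(P)\leq\frac{3S}{R}<\frac R3 .
\end{equation}
The factor $L_i$ is real.
\end{lemma}
\begin{proof}
Number the factors so that $d_{12}=R$ and $d_{13}\geq d_{23}$. Then $d_{13}\geq R/2$. The definition of $S$ gives $d_{34}\leq S/R$ and $d_{24}\leq2S/R$, so $d_{23}\leq3S/R$. Also $3S/R<R/3$, since $R^2\geq16S$. The triangle inequality now gives \eqref{cluster} with $i=1$. Thus $\alpha_1$ is the only root at distance more than $R/2$ from all the others. Complex conjugation permutes the roots and preserves distances, so it fixes $\alpha_1$.
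\end{proof}

\noindent\textbf{Definition}. In the situation of Lemma \ref{shape}, the solution $P$ is \emph{related} to $L_i$.

\begin{prop}\label{small}
Equation \eqref{thue} has at most $3$ small solutions.
\end{prop}

\begin{prop}\label{large}
At most $5$ large solutions are related to any one real factor.
\end{prop}

Since there are $r$ real factors, these two propositions give Theorem \ref{main}.

\section{Small Solutions; the Proof of Proposition \ref{small}}

Number the factors so that $d_{12}d_{34}$ is the least of the numbers \eqref{three}. It is at least $|D|^{1/2}S^{-2}$, and the other two are at least $S/2$. For a small solution every $d_{ij}$ is less than $4\sqrt S$. Therefore
\begin{equation}\label{range}
\frac{|D|^{1/2}}{4S^{5/2}}\leq d_{12}\leq4\sqrt S
\end{equation}
and
\begin{equation}\label{cross}
\frac{\sqrt S}{8}\leq d_{13},\,d_{23}\leq4\sqrt S .
\end{equation}

Let $P$ and $Q$ be distinct small solutions. Interchanging them inverts each $\varepsilon_i$, so we may suppose that $|\varepsilon_1|\geq|\varepsilon_3|$. By \eqref{eps} and \eqref{cross},
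\[
|\varepsilon_1|\geq\tfrac12d_{13}(P)\geq2^{-4}\sqrt S,\qquad
|\varepsilon_2\varepsilon_3|\geq2^{-5},\qquad
|\varepsilon_1\varepsilon_3|\leq2^{5}.
\]
Hence
\[
\frac{d_{12}(P)}{d_{12}(Q)}=|\varepsilon_1\varepsilon_2|
=|\varepsilon_1|^2\,\frac{|\varepsilon_2\varepsilon_3|}{|\varepsilon_1\varepsilon_3|}\geq2^{-18}S .
\]
So the values of $d_{12}$ at any two small solutions differ by a factor of at least $2^{-18}S$. Among four small solutions, the extreme values would differ by a factor of at least $2^{-54}S^3$. But by \eqref{range} this factor is at most $16|D|^{-1/2}S^3\leq2^{-56}S^3$. \qed

\medskip

A form of signature $(0,2)$ has no large solutions, so Theorem \ref{main} is now proved for such forms.

\section{Gap Principle}

\begin{lemma}\label{gap}
Let $P$ and $Q$ be distinct large solutions related to $L_1$, with $R(P)\leq R(Q)$, and put $E=\sqrt{R(Q)/R(P)}$. Then
\begin{equation}\label{sizes}
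|\varepsilon_1|\leq2E^{-3},\qquad|\varepsilon_j|\leq2E\quad(j=2,3,4),
\end{equation}
and
\begin{equation}\label{cube}
\frac{R(Q)}4\geq\left(\frac{R(P)}4\right)^3 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eps} and \eqref{cluster}, the numbers $u_j=|\varepsilon_1\varepsilon_j|$, for $j=2,3,4$, lie between $\frac23E^{-2}$ and $\frac32E^{-2}$. Since $|\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4|=1$ and $(3/2)^3<4$, we have
\[
|\varepsilon_1|^2=u_2u_3u_4\leq4E^{-6},\qquad
|\varepsilon_2|^2=\frac{u_2}{u_3u_4}\leq4E^2,
\]
and likewise for $\varepsilon_3$ and $\varepsilon_4$. This is \eqref{sizes}. As $E\geq1$, for some $j\neq1$ we have
\[
R(P)=d_{1j}(P)\leq|\varepsilon_1|+|\varepsilon_j|\leq4E .
\]
Squaring gives \eqref{cube}.
\end{proof}

\section{An Auxiliary Integral}

The next lemma takes the place of the theory of linear forms in logarithms.

\begin{lemma}\label{aux}
Let $f\in\mathbb{Z}[t]$ be a monic quartic with distinct roots $\alpha_1,\dots,\alpha_4$, and let $x,y$ be integers, not both zero. For every integer $n\geq0$ there is $k\in\{0,1,2\}$ such that
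\begin{equation}\label{lower}
\left|\sum_{i=1}^4\frac{(x-\alpha_iy)^2}{f'(\alpha_i)}
\int_{\alpha_2}^{\alpha_i}(t-\alpha_2)^kf(t)^n\,dt\right|\geq4^{-4n-3}.
\end{equation}
\end{lemma}
\begin{proof}
For $g\in\mathbb{C}[t]$ put
\[
\lambda(g)=\sum_{i=1}^4\frac{(x-\alpha_iy)^2}{f'(\alpha_i)}\,g(\alpha_i).
\]
By Lagrange interpolation, $\lambda(g)$ is the coefficient of $t^3$ in the remainder of $(x-ty)^2g(t)$ on division by $f$. Hence $\lambda(1)=0$, and $\lambda(g)\in\mathbb{Z}$ whenever $g\in\mathbb{Z}[t]$.

Let $g_k(t)=\int_0^tu^kf(u)^n\,du$, and let $V$ be the four-dimensional complex space spanned by $1,g_0,g_1,g_2$. Suppose that $g\in V$ vanishes at all four roots of $f$. Since $f^n$ divides $g'$, each of these zeros has multiplicity at least $n+1$. But $\deg g\leq4n+3$, so $g=0$. Thus evaluation at the four roots is an isomorphism from $V$ to $\mathbb{C}^4$. The numbers $x-\alpha_iy$ are not all zero, so $\lambda$ does not vanish identically on $V$.

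Take the least $k\in\{0,1,2\}$ with $\lambda(g_k)\neq0$. As $\ell_{4n+3}\,g_k\in\mathbb{Z}[t]$, Lemma \ref{lcm} gives $|\lambda(g_k)|\geq4^{-4n-3}$. Finally, the polynomial $\int_{\alpha_2}^t(u-\alpha_2)^kf(u)^n\,du$ differs from $g_k$ by a linear combination of $1$ and the $g_j$ with $j<k$, on all of which $\lambda$ vanishes. So the sum in \eqref{lower} equals $\lambda(g_k)$.
\end{proof}

\section{Proof of Proposition \ref{large} for Forms of Signature $(2,1)$ and $(4,0)$}

Suppose that six large solutions $P_1,\dots,P_6$ are related to $L_1$, and that $R(P_1)\leq\dots\leq R(P_6)$. Put
\[
P=P_4,\qquad Q=P_6,\qquad R=R(P),\qquad E=\sqrt{R(Q)/R},\qquad\delta=3S/R .
\]
Starting from $R(P_1)/4\geq S^{1/2}$ and applying \eqref{cube} repeatedly, we find that $R/4\geq S^{27/2}$ and $R(Q)/4\geq(R/4)^9$. In particular,
\begin{equation}\label{big}
R\geq S^{12},\qquad E\geq(R/4)^4,\qquad\delta\leq1 .
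\end{equation}

We apply Lemma \ref{aux} to $f=f_P$ and the coordinates $x,y$ of $Q=xP+yP^*$, with $n$ to be chosen below. Write $T_1,\dots,T_4$ for the terms of the sum in \eqref{lower}, so that $T_2=0$. We estimate the other terms by \eqref{cluster} and \eqref{sizes}, integrating along line segments.

Every point of the segment from $\alpha_2$ to $\alpha_1$ is within $R$ of each root, and $|f'(\alpha_1)|\geq(2R/3)^3\geq R^3/4$. Therefore
\[
|T_1|\leq4E^{-6}\cdot4R^{-3}\cdot R^{4n+3}=16R^{4n}E^{-6}.
\]
Every point of the segment from $\alpha_2$ to $\alpha_3$ is within $R$ of $\alpha_1$ and within $\delta$ of the other three roots. Moreover,
\[
1\leq|D|^{1/2}=|f'(\alpha_3)|\,d_{12}(P)\,d_{14}(P)\,d_{24}(P)\leq|f'(\alpha_3)|\,R^2\delta .
\]
Therefore
\[
|T_3|\leq4E^2\cdot R^2\delta\cdot\delta\,(R\delta^3)^n=4(3S)^{3n+2}R^{-2n}E^2,
\]
and the same bound holds for $T_4$. Insert these estimates in \eqref{lower} and multiply by $4^{4n+3}$. Since $8\cdot3^{3n+2}\cdot4^{4n+3}=4608\cdot6912^n<2^{13(n+1)}$, we obtain, for every $n\geq0$,
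\begin{equation}\label{key}
1\leq2^{10}(4R)^{4n}E^{-6}+2^{13(n+1)}S^{3n+2}R^{-2n}E^2 .
\end{equation}

Now let $n$ be the largest integer with $2^{11}(4R)^{4n}\leq E^6$. By \eqref{S} and \eqref{big} we have $R^4\geq2^{99}$, so
\[
E^6\geq(R/4)^{24}\geq2^{11}(4R)^{20},
\]
and hence $n\geq5$. The first term on the right of \eqref{key} is at most $1/2$. The maximality of $n$ gives
\[
E^6<2^{11}(4R)^{4n+4}\leq2^{21(n+1)}R^{4(n+1)}.
\]
Since $2^{20}\leq S$ and $R\geq S^{12}$, the second term is therefore at most
\[
2^{20(n+1)}S^{3n+2}R^{-(2n-4)/3}\leq S^{4n+3}\,S^{16-8n}=S^{19-4n}\leq S^{-1}<\tfrac12 .
\]
This contradicts \eqref{key}. Proposition \ref{large} follows, and with it Theorem \ref{main}. \qed

\end{document}
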